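\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\cF}{\mathcal F}
\newcommand{\mac}{{\mu_{\rm ac}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\begin{document}

\title{A short derivation of the stability index\\ for intermingled basins of chaotic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For skew products with negative Schwarzian fibre maps over an expanding Markov map, Keller computed the stability index of two intermingled basins and bounded their uncertainty exponent. We give short proofs of these results under the original hypotheses. They rest on a fibre coordinate in which every fibre map differs from a linear map by a bounded amount. Neither large deviations theorems nor distortion estimates for nonlinear iterates of the fibre maps are needed.
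\end{abstract}

\section{Introduction}

Two basins of attraction are \emph{intermingled} if each of them occupies a positive proportion of every open set. The phenomenon was observed by Alexander, Yorke, You and Kan \cite{AYYK} and established for an open set of systems by Kan \cite{Kan}. It is measured on average by the \emph{uncertainty exponent} \cite{Ott}, and near a single point by the \emph{stability index} of Podvigina and Ashwin \cite{PA}.

Building on \cite{Keller14}, Keller \cite{Keller} proved three theorems for a class of nonlinear skew products. The first determines the tails of the graph separating the basins, the second and central one evaluates the stability index, and the third bounds the uncertainty exponent. His proofs of the first two use a series of distortion lemmas for the iterated fibre maps, the large deviations theorem of Plachky and Steinebach, and the regular points of \cite{Keller14}. The third uses sample path large deviations, a random time change and Varadhan's lemma. Later, Walkden and Withers \cite{WW} treated affine fibre maps, for which the separating graph is an explicit series, assuming partial hyperbolicity. Ghane and Kesseb\"ohmer \cite{GK} adapted Keller's approach to Gibbs reference measures for a two-parameter family.

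Here we derive all three theorems from one elementary inequality, Lemma~\ref{lem:affine}. It says that in the coordinate $\big(\frac{1-x}{1+x}\big)^\alpha$, with $\alpha$ a H\"older exponent of the system, the fibre maps are linear up to a bounded additive error. Under iteration the errors simply add up. The tails then follow from Minkowski's inequality and a stopping time, and the same lemma gives the index off the separating graph. On the graph the index vanishes for a reason that applies to any measurable function. The bound for the uncertainty exponent follows by counting cylinders.

The plan of finding the tails first and then magnifying small neighbourhoods is Keller's. Our use of cross-ratios follows Bonifant and Milnor \cite{BM}. The series in Lemma~\ref{lem:series} is a perpetuity in the sense of \cite{Kesten73,Goldie}, and comparing nonlinear recursions with affine ones is a familiar device in that theory \cite{Alsmeyer,BD}. The change of measure at a stopping time is the classical route to Cram\'er's ruin estimate \cite[Chapter XII]{Feller}.

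The rest of this section fixes the model. Section~2 contains the statements and Section~3 the proofs. We also examine a supplementary claim made in a footnote of \cite{Keller}. It is false for H\"older systems in general and true for Lipschitz ones (Proposition~\ref{prop:footnote}).

\subsection{The model}

Let $\I=[0,1]$ and $\J=[-1,1]$, and let $m$ be Lebesgue measure. The class $\cF_s$ consists of the measurable maps $F(\omega,x)=(S\omega,f_\omega(x))$ of $\I\times\J$ for which each $f_\omega$ is a diffeomorphism of $\J$ that fixes $\pm1$ and has negative Schwarzian derivative. We write $F^n(\omega,x)=(S^n\omega,f^n_\omega(x))$.

Maps with negative Schwarzian derivative strictly increase cross-ratios \cite[Appendix~B]{BM}. In terms of $y(x):=\frac{1-x}{1+x}$, this says that $y(f_\omega(x))/y(x)$ is strictly decreasing on $(-1,1)$. Taking limits at the endpoints gives
\begin{equation}\label{eq:cross}
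f_\omega'(1)<\frac{y(f_\omega(x))}{y(x)}<\frac1{f_\omega'(-1)}\qquad(-1<x<1).
\end{equation}

\subsection{Invariant graphs and their exponents}

A measurable function $\varphi:\I\to\J$ is an \emph{invariant graph} if $f_\omega(\varphi(\omega))=\varphi(S\omega)$. For an $S$-invariant probability measure $\nu$ we denote the entropy by $h_\nu$ and put
\[
\lambda_\nu(\varphi):=\int\log f_\omega'(\varphi(\omega))\,d\nu(\omega),\qquad
\chi_\nu:=\int\log|S'|\,d\nu .
\]
The constant graphs $\varphi^\pm:=\pm1$ have the basins $\B^\pm:=\{(\omega,x):f^n_\omega(x)\to\pm1\}$. These are bounded by the invariant graphs
\[
\varphi_c^-(\omega):=\sup\{x:(\omega,x)\in\B^-\}\ \leqslant\
\varphi_c^+(\omega):=\inf\{x:(\omega,x)\in\B^+\}.
\]
Where the two agree, we write $\varphi_c$ for their common value. Under the hypotheses below they agree $m$-a.e.\ (Lemma~\ref{lem:series}).

\section{Scaling exponents for intermingled basins}

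\begin{hypothesis}\label{h1}
$S$ is a mixing Markov map with finitely many Markov intervals, $\inf|S'|>1$, and $\log|S'|$ is H\"older continuous on each Markov interval.
\end{hypothesis}

Invariant measures and the pressure $p(\cdot)$ refer to the subshift of finite type coding $S$. We write $\mac$ for the invariant probability measure equivalent to $m$.

\subsection{Intermingled basins}

The two remaining hypotheses of \cite{Keller} are as follows.

\begin{hypothesis}\label{h2}
For both signs, $\lambda_\mac(\varphi^\pm)<0$, while $\lambda_{\nu^\pm}(\varphi^\pm)>0$ for some ergodic measure $\nu^\pm$.
\end{hypothesis}

\begin{hypothesis}\label{h3}
For some $\alpha\in(0,1]$ and every Markov interval $I$, the function $\log f_\omega'(x)$ is $\alpha$-H\"older on $I\times\J$.
\end{hypothesis}

The functions
\[
p^\pm(t):=p\big(-\log|S'|+t\log f'_\bullet(\varphi^\pm)\big)
\]
are smooth and convex. They satisfy $p^\pm(0)=0$ and $(p^\pm)'(0)=\lambda_\mac(\varphi^\pm)<0$, and the variational principle applied to $\nu^\pm$ shows that $p^\pm(t)\to\infty$ as $t\to\infty$. So $p^\pm$ has exactly one positive zero $t_*^\pm$, it is negative on $(0,t_*^\pm)$, and $(p^\pm)'(t_*^\pm)>0$.

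\subsection{The stability index}

Let $U_\epsilon(\omega,x)$ be the part of $[\omega-\epsilon,\omega+\epsilon]\times[x-\epsilon,x+\epsilon]$ lying in $\I\times\J$. Whenever the limits exist, set
\[
\Sigma^\pm_\epsilon(\omega,x):=\frac{m^2(U_\epsilon(\omega,x)\cap\B^\pm)}{m^2(U_\epsilon(\omega,x))},\qquad
\sigma^\pm:=\lim_{\epsilon\to0}\frac{\log\Sigma_\epsilon^\pm}{\log\epsilon},\qquad
\sigma:=\sigma^+-\sigma^- .
\]

\begin{theorem}\label{thm:tail}
If $F\in\cF_s$ satisfies Hypotheses \ref{h1}--\ref{h3}, then, as $\epsilon\to0$,
\[
m\{\varphi_c<\varphi^-+\epsilon\}=\epsilon^{t_*^-+o(1)}
\quad\text{and}\quad
m\{\varphi_c>\varphi^+-\epsilon\}=\epsilon^{t_*^++o(1)}.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that $F\in\cF_s$ satisfies Hypotheses \ref{h1}--\ref{h3}. Let $\nu$ be a non-atomic ergodic measure, for instance a Gibbs measure, and put $\Delta_\nu(\varphi^\pm):=\chi_\nu-\lambda_\nu(\varphi^\pm)$. For $\nu$-a.e.\ $\omega$ and all $x$ as specified,
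\begin{equation}\label{eq:cases}
\sigma(\omega,x)=
\begin{cases}
\sigma^+(\omega,x)=t_*^-\Delta_\nu(\varphi^-)/\chi_\nu>0
 &\text{if }x=\varphi^-\text{ and }\Delta_\nu(\varphi^-)>0,\\
\sigma^+(\omega,x)=-t_*^-\lambda_\nu(\varphi^-)/\chi_\nu>0
 &\text{if }\varphi^-<x<\varphi_c^-(\omega),\\
0&\text{if }x=\varphi_c(\omega)\text{ and }\nu=\mac,\\
-\sigma^-(\omega,x)=t_*^+\lambda_\nu(\varphi^+)/\chi_\nu<0
 &\text{if }\varphi_c^+(\omega)<x<\varphi^+,\\
-\sigma^-(\omega,x)=-t_*^+\Delta_\nu(\varphi^+)/\chi_\nu<0
 &\text{if }x=\varphi^+\text{ and }\Delta_\nu(\varphi^+)>0.
\end{cases}
\end{equation}
\end{theorem}

For Gibbs measures this is \cite[Theorem 2]{Keller}. A footnote to that theorem adds that the third line also holds for Gibbs measures with $\lambda_\nu(\varphi_c)\geqslant\chi_\nu$. This needs more regularity than Hypothesis~\ref{h3} provides.

\begin{proposition}\label{prop:footnote}
Assume Hypotheses \ref{h1}--\ref{h3}. Let $\nu$ be a Gibbs measure with $|\varphi_c|<1$ $\nu$-a.e.\ and $\lambda_\nu(\varphi_c)\geqslant\chi_\nu$.
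\begin{enumerate}[a)]
\item If Hypothesis~\ref{h3} holds with $\alpha=1$, then $\sigma(\omega,\varphi_c(\omega))=0$ for $\nu$-a.e.\ $\omega$.
\item For some such $F$ and $\nu$, with $\alpha<1$, one has $\liminf_{\epsilon\to0}\log\Sigma^+_\epsilon(\omega,\varphi_c(\omega))/\log\epsilon>0$ for $\nu$-a.e.\ $\omega$. So the conclusion of a) fails.
\end{enumerate}
\end{proposition}

The proofs of the theorems do not use this proposition.

\subsection{The uncertainty exponent}

For $-1<x<1$ let
\[
\Pi_{\epsilon,x}:=(2\epsilon)^{-1}\,m^2\{(\omega,\omega'):\ \varphi_c(\omega')<x<\varphi_c(\omega),\ |\omega-\omega'|<\epsilon\}.
\]
The constant $\phi$ of \cite[Theorem 3]{Keller} is $\max_{|u|\leqslant1}\vartheta(u)$, where $\vartheta(u)$ is defined by
\begin{equation}\label{eq:theta}
p\Big(\tfrac{1-u}2\,t_*^-\log f'_\bullet(\varphi^-)+\tfrac{1+u}2\,t_*^+\log f'_\bullet(\varphi^+)+(\vartheta(u)-1)\log|S'|\Big)=0 .
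\end{equation}
We obtain Keller's bound as one member of a family.

\begin{theorem}\label{thm:unc}
Suppose that $F\in\cF_s$ satisfies Hypotheses \ref{h1}--\ref{h3}, and let $-1<x<1$. For either sign and every Gibbs measure $\nu$ with $\lambda_\nu(\varphi^\pm)<0$,
\begin{equation}\label{eq:unc}
\limsup_{\epsilon\to0}\frac{\log\Pi_{\epsilon,x}}{\log\epsilon}
\leqslant1-\frac{h_\nu+t_*^\pm\lambda_\nu(\varphi^\pm)}{\chi_\nu}.
\end{equation}
In particular, the left-hand side is at most $\phi$.
\end{theorem}

\section{Proofs}

The reflection $x\mapsto-x$ preserves the hypotheses and exchanges the attractors, so we prove only one of any two symmetric statements. Decreasing $\alpha$, we may assume $\alpha<t_*^\pm$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive constant factors, and $m(E\mid Z):=m(E\cap Z)/m(Z)$.

\subsection{Basic estimates}

A \emph{cylinder of rank $n$} is a nonempty set $Z=I_{i_0}\cap S^{-1}I_{i_1}\cap\dots\cap S^{-n}I_{i_n}$, where the $I_i$ are the open Markov intervals. Thus $S^n$ maps $Z$ diffeomorphically onto a Markov interval. We discard the countably many points whose orbits meet an endpoint, and write $Z_n(\omega)$ for the cylinder of rank $n$ containing $\omega$. Besides the ergodic theorem we use three standard facts. For the first two see \cite{Bowen,PP}.

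\begin{enumerate}[(F1)]
\item If $g$ is H\"older on each Markov interval, the oscillation of $g_n:=\sum_{k<n}g\circ S^k$ on cylinders $Z$ of rank $n$ is bounded independently of $n$. In particular $m(Z)\asymp1/|(S^n)'|$ on $Z$.
\item Such a $g$ has a Gibbs measure $\nu$. It is ergodic and non-atomic, $\nu(Z)\asymp e^{g_n-np(g)}$ on $Z$, and $p(g)=h_\nu+\int g\,d\nu$. The pressure is smooth along finite-dimensional linear families, and its derivative at $g$ in the direction $\tilde g$ is $\int\tilde g\,d\nu$.
\item If $\nu$ is ergodic, $g\in L^1(\nu)$, and $g_n\to-\infty$ on a set of positive measure, then $\int g\,d\nu<0$ \cite{Kesten75}.
\end{enumerate}
By (F1) and (F2), if $\nu$ is $m$ or a Gibbs measure, then
\begin{equation}\label{eq:markov}
\nu(S^{-n}E\mid Z)\asymp\nu(E\mid S^nZ)\qquad\text{for all Borel sets $E$ and all $Z$ of rank $n$.}
\end{equation}

In the fibres we work with
\[
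w(x):=\Big(\frac{1-x}{1+x}\Big)^\alpha,\qquad A_n(\omega):=\big((f^n_\omega)'(-1)\big)^\alpha .
\]
The function $w$ decreases from $w(-1)=\infty$ to $w(1)=0$, and $A_{k+n}=A_k\cdot A_n\circ S^k$. By (F1) there is a constant $D$ such that $A_k(\xi)\leqslant DA_k(\omega)$ whenever $\xi\in Z_n(\omega)$ and $k\leqslant n$.

\begin{lemma}\label{lem:affine}
There is $K>0$ such that for all $\omega$, $n$ and $x\in(-1,1]$,
\[
w(x)-K\sum_{k<n}A_k(\omega)\ \leqslant\ A_n(\omega)\,w(f^n_\omega(x))\ \leqslant\ w(x).
\]
\end{lemma}

\begin{proof}
By telescoping it suffices to treat $n=1$, and we may assume $x<1$. The upper bound is \eqref{eq:cross}. Write $f=f_\omega$, let $H$ be a H\"older constant from Hypothesis~\ref{h3}, and put $r:=H(1+x)^\alpha$. Then
\[
\frac{1+f(x)}{1+x}\leqslant e^{r}f'(-1),\qquad
\frac{1-f(x)}{1-x}=\int_0^1f'(1-s(1-x))\,ds\geqslant e^{-r}\int_0^1f'(1-2s)\,ds=e^{-r}.
\]
Hence $A_1(\omega)w(f(x))\geqslant e^{-2\alpha r}w(x)\geqslant w(x)-2\alpha H(1-x)^\alpha$, and $K=4H$ will do.
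\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

Put $W:=w(\varphi_c^-)$ and $R:=\sum_{n\geqslant0}A_n$.

\begin{lemma}\label{lem:series}
We have $A_n\cdot W\circ S^n\leqslant W\leqslant KR$ for all $n$, and $R\in L^{t/\alpha}(m)$ for $\alpha\leqslant t<t_*^-$. Moreover, $-1<\varphi_c^-=\varphi_c^+<1$ holds $m$-a.e.
\end{lemma}

\begin{proof}
The first inequality is Lemma~\ref{lem:affine} at $x=\varphi_c^-(\omega)$. If $w(x)>KR(\omega)$, then $A_n(\omega)\to0$ and
\[
w(f^n_\omega(x))\geqslant\frac{w(x)-KR(\omega)}{A_n(\omega)}\to\infty ,
\]
so $(\omega,x)\in\B^-$. This proves $W\leqslant KR$.

Summing over cylinders, (F1) and (F2) give $\int A_n^{t/\alpha}\,dm\asymp e^{np^-(t)}$. As $p^-(t)<0$, Minkowski's inequality yields $R\in L^{t/\alpha}(m)$. In particular $\varphi_c^->-1$ a.e., and by symmetry $\varphi_c^+<1$ a.e.

We finish as in \cite{BM}. Since cross-ratios increase, $q:=y(\varphi_c^+)/y(\varphi_c^-)\in(0,1]$ satisfies $q\circ S\leqslant q$, with strict inequality where $q<1$. But $\int q\circ S\,d\mac=\int q\,d\mac$, so $q=1$ a.e.
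\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\tau:=t_*^-/\alpha$. Since $w(-1+\epsilon)\asymp\epsilon^{-\alpha}$, it is enough to show that $m(W>s\mid I)=s^{-\tau+o(1)}$ as $s\to\infty$, for each Markov interval $I$. The upper bound follows from Lemma~\ref{lem:series} and Markov's inequality.

For the lower bound fix $c>0$ such that $\{W>c\}$ meets every Markov interval in positive Lebesgue measure. Let $\mu$ be the Gibbs measure of $-\log|S'|+t_*^-\log f'_\bullet(-1)$. This potential has pressure zero, so $\mu(Z)\asymp m(Z)A_n^\tau$ on cylinders $Z$ of rank $n$. Also $A_n\to\infty$ $\mu$-a.e., because $\lambda_\mu(\varphi^-)=(p^-)'(t_*^-)>0$.

Given $s>c$ and $\omega\in I$, stop at the first $n$ for which $A_n>s/c$ throughout $Z_n(\omega)$. The stopped cylinders $Z$ are disjoint and cover $I$ up to a $\mu$-null set. On each of them $A_n\asymp s$, by (F1) and the minimality of $n$. Since $W\geqslant A_n\cdot W\circ S^n$, we have $W>s$ on $Z\cap S^{-n}\{W>c\}$. Thus \eqref{eq:markov} gives
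\[
m(I\cap\{W>s\})\gtrsim\sum_Zm(Z)\asymp s^{-\tau}\sum_Z\mu(Z)=s^{-\tau}\mu(I).\qedhere
\]
\end{proof}

By \eqref{eq:markov}, we have in fact shown that
\begin{equation}\label{eq:tail}
m(W\circ S^n>s\mid Z)=s^{-\tau+o(1)}\quad(s\to\infty),\quad\text{uniformly in $n$ and in $Z$ of rank $n$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\nu$ be non-atomic and ergodic. Abbreviate $\chi:=\chi_\nu$ and $\lambda:=\lambda_\nu(\varphi^-)$, and for given $\omega$ put
\[
P_n(x):=m(\varphi_c<x\mid Z_n(\omega)).
\]
We first evaluate these proportions and then pass from cylinders to squares.

\begin{lemma}\label{lem:cyl}
For $\nu$-a.e.\ $\omega$ the following holds as $n\to\infty$.
\begin{enumerate}[a)]
\item If $\lambda<\chi$ and $x$ varies so that $1+x=e^{-n\chi+o(n)}$, then $P_n(x)=e^{nt_*^-(\lambda-\chi)+o(n)}$.
\item If $x\in(-1,\varphi_c^-(\omega))$ is fixed, then $\lambda<0$ and $P_n(x)=e^{nt_*^-\lambda+o(n)}$.
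\end{enumerate}
\end{lemma}

\begin{proof}
By the ergodic theorem, $A_n(\omega)=e^{n\alpha\lambda+o(n)}$. We claim that in both cases
\begin{equation}\label{eq:linear}
A_n(\xi)\,w(f^n_\xi(x))\asymp w(x)\qquad\text{for large $n$ and all }\xi\in Z_n(\omega),
\end{equation}
with constants independent of $n$ and $\xi$. In case a) this is immediate from Lemma~\ref{lem:affine}, since $\sum_{k<n}A_k(\xi)\leqslant e^{n\alpha\max\{\lambda,0\}+o(n)}=o(w(x))$.

In case b) we have $w(f^n_\omega(x))\to\infty$, so $A_n(\omega)\to0$ by Lemma~\ref{lem:affine}. Unless $\{\varphi_c^->-1\}$ is $\nu$-null, (F3) gives $\lambda<0$, and hence $R<\infty$ $\nu$-a.e. By Poincar\'e recurrence, $R(S^k\omega)$ has a bounded subsequence for a.e.\ $\omega$. We can therefore fix $k$ such that
\[
w(f^k_\xi(x))>1+KD\,R(S^k\omega)
\]
for $\xi=\omega$. By continuity the same holds for all $\xi\in Z_n(\omega)$ once $n$ is large. Lemma~\ref{lem:affine}, started at the point $F^k(\xi,x)$, now gives $A_{n-k}(S^k\xi)\,w(f^n_\xi(x))\geqslant1$. So the left-hand side of \eqref{eq:linear} lies between $\inf A_k>0$ and $w(x)$, and the claim is proved.

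By invariance, $\varphi_c(\xi)<x$ is equivalent to $W(S^n\xi)>w(f^n_\xi(x))$. By \eqref{eq:linear}, this threshold is comparable to $w(x)/A_n(\omega)$ throughout $Z_n(\omega)$. The latter equals $e^{n\alpha(\chi-\lambda)+o(n)}$ in case a) and $e^{-n\alpha\lambda+o(n)}$ in case b). Now apply \eqref{eq:tail}.
\end{proof}

The next lemma uses the usual tempering argument of Pesin theory.

\begin{lemma}\label{lem:size}
For $\nu$-a.e.\ $\omega$, both $m(Z_n(\omega))$ and $\operatorname{dist}(\omega,\partial Z_n(\omega))$ equal $e^{-n\chi+o(n)}$.
\end{lemma}

\begin{proof}
The first assertion follows from (F1) and the ergodic theorem. Let $d(\omega)$ be the distance from $\omega$ to the nearest endpoint of a Markov interval. Then $\operatorname{dist}(\omega,\partial Z_n(\omega))\asymp m(Z_n(\omega))\,d(S^n\omega)$. The branches of $S$ send endpoints to endpoints, so $\log d\circ S-\log d$ is bounded above. By the ergodic theorem, $n^{-1}\log d(S^n\omega)$ converges a.e.\ in $[-\infty,\infty)$, and recurrence forces the limit to be $0$.
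\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_1$ be the largest $n$ with $\operatorname{dist}(\omega,\partial Z_n(\omega))\geqslant\epsilon$, and $n_2$ the smallest with $m(Z_n(\omega))\leqslant\epsilon$. Then $Z_{n_2}(\omega)\subseteq(\omega-\epsilon,\omega+\epsilon)\subseteq Z_{n_1}(\omega)$. By Lemma~\ref{lem:size}, both ranks are asymptotic to $|\log\epsilon|/\chi$ and both cylinders have length $\epsilon^{1+o(1)}$. Up to a null set, $\B^+$ is the region above $\varphi_c$. So for $x<1$,
\begin{equation}\label{eq:square}
\epsilon^{o(1)}P_{n_2}(x+\epsilon/2)\ \leqslant\ \Sigma^+_\epsilon(\omega,x)\ \leqslant\ \epsilon^{o(1)}P_{n_1}(x+\epsilon).
\end{equation}

\noindent(A) \emph{Off the separating graph.} If $x=-1$ and $\lambda<\chi$, Lemma~\ref{lem:cyl}a) and \eqref{eq:square} give $\sigma^+=t_*^-(\chi-\lambda)/\chi$. If $-1<x<\varphi_c^-(\omega)$, fix $x'\in(x,\varphi_c^-(\omega))$. As $P_n$ is monotone, Lemma~\ref{lem:cyl}b) applied to $x$ and $x'$ gives $\sigma^+=-t_*^-\lambda/\chi$. In both cases $\sigma^+>0$, so $\Sigma^-_\epsilon=1-\Sigma_\epsilon^+\to1$ and $\sigma^-=0$. These are the first two lines of \eqref{eq:cases}, and the last two are symmetric.

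\medskip
\noindent(B) \emph{On the separating graph, for $\nu=\mac$.} Put
\[
Q_n(\omega):=m\big(\{\xi:\varphi_c(\xi)\leqslant\varphi_c(\omega)\}\mid Z_n(\omega)\big).
\]
Any real random variable $X$ with distribution function $\Phi$ satisfies $\Pr(\Phi(X)\leqslant r)\leqslant r$. Applying this to $\varphi_c$ on each cylinder of rank $n$ gives $m\{Q_n\leqslant n^{-2}\}\leqslant n^{-2}$. By the Borel--Cantelli lemma, for a.e.\ $\omega$ and small $\epsilon$,
\[
P_{n_2}(\varphi_c(\omega)+\epsilon/2)\geqslant Q_{n_2}(\omega)>n_2^{-2}=\epsilon^{o(1)}.
\]
Hence $\sigma^+=0$ by \eqref{eq:square}, and $\sigma^-=0$ by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unc}}

Let $\nu$ be a Gibbs measure with $\lambda=\lambda_\nu(\varphi^-)<0$. We first check that $\nu\{\varphi_c^->x\}>0$. Since $W\leqslant KR<\infty$ $\nu$-a.e., there is $M$ with $\nu(W<M\mid I)>0$ for all Markov intervals $I$. Since $\lambda_{\nu^+}(\varphi^+)>0$, the left inequality in \eqref{eq:cross} and (F1) provide a cylinder $Z$, of rank $k$ say, with $w(f^k_\xi(x))>M$ for all $\xi\in Z$. Then $\varphi_c^->x$ on $Z\cap S^{-k}\{W<M\}$, and this set has positive $\nu$-measure by \eqref{eq:markov}.

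For $\nu$-a.e.\ $\omega$ with $\varphi_c^-(\omega)>x$, the cylinders $Z_n=Z_n(\omega)$ satisfy
\begin{gather*}
m(Z_n)=e^{-n\chi+o(n)},\qquad \nu(Z_n)=e^{-nh_\nu+o(n)},\\
m(\varphi_c<x\mid Z_n)=e^{nt_*^-\lambda+o(n)},\qquad m(\varphi_c>x\mid Z_n)\to1 .
\end{gather*}
The first line follows from (F1), (F2) and the ergodic theorem. The second is Lemma~\ref{lem:cyl}b) at $x$ and at some $x'\in(x,\varphi_c^-(\omega))$. By Egorov's theorem all four relations hold uniformly on a set of positive $\nu$-measure, and this set meets at least $e^{nh_\nu+o(n)}$ cylinders of rank $n$. Choose $n\sim|\log\epsilon|/\chi$ so that they are all shorter than $\epsilon$. Counting only pairs $(\omega,\omega')$ that lie together in one of them, we get
\[
\Pi_{\epsilon,x}\geqslant(2\epsilon)^{-1}e^{n(h_\nu-2\chi+t_*^-\lambda)+o(n)}
=\epsilon^{1-(h_\nu+t_*^-\lambda)/\chi+o(1)} ,
\]
which is \eqref{eq:unc}.

The function $\vartheta$ is smooth by the implicit function theorem, and $\vartheta(\pm1)=0$. So $\vartheta'(u)=0$ for some $u\in(-1,1)$. Let $\nu$ be the Gibbs measure of the potential in \eqref{eq:theta} at this $u$. Differentiating \eqref{eq:theta} gives $t_*^-\lambda_\nu(\varphi^-)=t_*^+\lambda_\nu(\varphi^+)$. Both sides are negative, because $f_\omega'(-1)f_\omega'(1)<1$ by \eqref{eq:cross}. Now \eqref{eq:theta} reads $h_\nu+t_*^-\lambda_\nu(\varphi^-)+(\vartheta(u)-1)\chi_\nu=0$, so the right-hand side of \eqref{eq:unc} equals $\vartheta(u)\leqslant\phi$.\qed

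\subsection{Proof of Proposition~\ref{prop:footnote}}

\begin{proof}[Proof of a)]
Fix a $\nu$-typical $\omega$ and $0<\eta<\chi/3$. For large $n$ and $0\leqslant k\leqslant l:=\lfloor(1-3\eta/\chi)n\rfloor$ put $x_k:=\varphi_c(S^k\omega)$ and
\[
\delta_k:=(f^k_\omega)'(x_0)\,e^{-k(\lambda_\nu(\varphi_c)-\chi+\eta)-n(\chi-2\eta)}
=e^{-(n-k)\chi+(2n-k)\eta+o(n)}.
\]
Uniformly in $k$ we have $\delta_k\to0$ and $m(S^kZ_n(\omega))=o(\delta_k)$. Also $\delta_{k+1}\leqslant e^{-\eta}f'_{S^k\omega}(x_k)\delta_k$. As $f_\xi(x)$ is piecewise Lipschitz in $\xi$, it follows inductively for $\xi\in Z_n(\omega)$ and $k<l$ that
\[
f_{S^k\xi}(x_k+\delta_k)=x_{k+1}+(1+o(1))f'_{S^k\omega}(x_k)\,\delta_k\geqslant x_{k+1}+\delta_{k+1}.
\]
Thus $f^l_\xi(x_0+\delta_0)\geqslant x_l$. The argument of Lemma~\ref{lem:size} with $d=1+\varphi_c$ shows that $1+x_l=e^{o(n)}$. Each of the remaining $n-l$ steps shrinks the distance to $-1$ by at most a bounded factor. So $1+f^n_\xi(x_0+\delta_0)\geqslant e^{-O(\eta)n}$, and \eqref{eq:tail} gives $P_n(x_0+\delta_0)\geqslant e^{-O(\eta)n}$.

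Given $\epsilon$, take the least $n$ with $\delta_0\leqslant\epsilon/2$. Then $m(Z_n(\omega))<\epsilon$ and
\[
\Sigma^+_\epsilon(\omega,x_0)\gtrsim\epsilon^{-1}m(Z_n(\omega))\,P_n(x_0+\delta_0)\geqslant\epsilon^{O(\eta)} .
\]
Letting $\eta\to0$ gives $\sigma^+=0$, and $\sigma^-=0$ by symmetry.
\end{proof}

\begin{proof}[Proof of b)]
We start from a system whose graph $\varphi_c$ oscillates little near $\nu$-typical points. Then we raise the graph on most of each small neighbourhood of such points.

Use the coordinate $v=-\log y(x)$, in which translations correspond to M\"obius maps of $\J$. The map $x\mapsto\sqrt2\,x/\sqrt{1+x^2}$ has negative Schwarzian derivative and slope $\frac12$ at $\pm1$. In the coordinate $v$ it becomes a map $G$ with $G'=\sqrt{2/(1+x^2)}>1$. Let $S$ have three full linear branches, on intervals $I_{-1},I_0,I_1$ of lengths $\eta,1-2\eta,\eta$, and let the fibre map over $I_i$ be $G+i$. Its slopes at $\varphi^\pm$ are $\frac12e^{\mp i}$, so Hypotheses \ref{h1}--\ref{h3} hold, with $\alpha=1<t_*^\pm$ for small $\eta$. Let $\nu$ be the Bernoulli measure with weights $2\eta,1-4\eta,2\eta$.

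As $\eta\to0$, the constant $K$ is fixed and the integrals of $R$ with respect to $m$ and $\nu$ stay bounded. By the proof of Lemma~\ref{lem:series}, $\Gamma:=v(\varphi_c)$ is defined a.e.\ for both measures, and the integrals of $e^{|\Gamma|}$ stay bounded too. So there are $M,\kappa>0$, independent of small $\eta$, with $\nu\{|\Gamma|\leqslant M\}>\frac12$ and $G'\geqslant1+\kappa$ on $[-M-1,M+1]$. The change of coordinate contributes only an integrable coboundary to the exponent, so
\[
\lambda_\nu(\varphi_c)=\int\log G'(\Gamma)\,d\nu\geqslant\ell:=\tfrac12\log(1+\kappa).
\]
Since $\chi=\chi_\nu\to0$ as $\eta\to0$, we can fix $\eta$ with $\chi<\ell/2$. Below, $\omega$ is $\nu$-typical and $n$ is large. ``Most $\xi$'' means all $\xi\in Z_n(\omega)$ outside a set whose relative Lebesgue measure is exponentially small in $n$.

For $\xi\in Z_n(\omega)$ the numbers $d_k:=|\Gamma(S^k\xi)-\Gamma(S^k\omega)|$, $k\leqslant n$, are nondecreasing. For at least half of the times $k<n$ we have $|\Gamma(S^k\omega)|\leqslant M$. At these times $d_{k+1}\geqslant d_k+\kappa\min\{d_k,1\}$, so $e^{d_{k+1}}-1\geqslant(1+\kappa)(e^{d_k}-1)$. Hence $d_0\leqslant e^{d_n-\ell n}$. As $e^{|\Gamma|}$ is integrable for both measures, $\Gamma(S^n\omega)=o(n)$, and $|\Gamma(S^n\xi)|\leqslant\ell n/3$ for most $\xi$. Therefore
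\begin{equation}\label{eq:flat}
|\Gamma(\xi)-\Gamma(\omega)|\leqslant e^{-\chi n}\qquad\text{for most }\xi .
\end{equation}

Let $E_n$ be the set of points that visit $I_{-1}\cup I_1$ at least $3\eta n$ times during the times $n+1,\dots,2n$. By Hoeffding's inequality, $1-\nu(E_n)$ and $m(E_n\mid Z_n(\omega))$ are exponentially small. Define
\[
\psi:=\sum_{n\geqslant1}\psi_n,\qquad
\psi_n:=e^{-\chi n/2}\min\{1,\eta^{-3n}\operatorname{dist}(\cdot,E_n)\}.
\]
The $\beta$-H\"older constant of $\psi_n$ is at most $e^{-\chi n/2}\eta^{-3n\beta}$, so $\psi$ is $\beta$-H\"older for small $\beta$. The set $E_n$ is a union of cylinders of rank $2n$, each longer than $\eta^{3n}$, so $\psi_n(\xi)=e^{-\chi n/2}$ for most $\xi$. Every $\psi_k$ is nonnegative and Lipschitz, and by the Borel--Cantelli lemma all but finitely many of them vanish at $\omega$. Thus $\psi(\xi)-\psi(\omega)\geqslant\psi_n(\xi)-C(\omega)|\xi-\omega|$. With \eqref{eq:flat} this gives
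\begin{equation}\label{eq:raised}
(\Gamma+\psi)(\xi)-(\Gamma+\psi)(\omega)\geqslant\tfrac12e^{-\chi n/2}\qquad\text{for most }\xi .
\end{equation}

Finally, conjugate the system by $(\omega,v)\mapsto(\omega,v+\psi(\omega))$. This preserves $\cF_s$, Hypotheses \ref{h1}--\ref{h3} (now with $\alpha=\beta$) and all Lyapunov exponents, and the new separating graph is $\Gamma+\psi$. For $n=n_1$ the right-hand side of \eqref{eq:raised} is $\epsilon^{1/2+o(1)}$, which is much larger than $\epsilon$. So in the new system $P_{n_1}(\varphi_c(\omega)+\epsilon)$ is exponentially small in $n_1$, and \eqref{eq:square} completes the proof.
\end{proof}

\end{document}
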